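\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Loag}{L_{\mathrm{oag}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Groups interpretable in ordered abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every group $H$ interpretable in an ordered abelian group $G$ has a definable abelian subgroup of finite index, and that $H^{00}$ is the image of a type-definable subgroup of $G^n$ under a definable homomorphism. Nothing is assumed about the convex subgroups of $G$. More precisely, interpretable groups behave like one-based stable groups: every type over a model is generic in a coset of a type-definable subgroup.

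It follows that all definable maps between interpretable groups are piecewise affine, and that no ordered abelian group interprets an infinite field. We also prove almost linear Zarankiewicz bounds for definable graphs, uniformly in all ordered abelian groups.
\end{abstract}

\maketitle

\section*{Introduction}

In divisible ordered abelian groups and in Presburger arithmetic, definable groups are known to be close to the additive group \cite{ES,OV}. For an arbitrary ordered abelian group (``oag'') $G$, Cluckers and Halupczok \cite{CH} deduced from their relative quantifier elimination that definable functions $G^n\to G$ are piecewise linear. This suggests that every oag is linear in the sense of geometric model theory. In stable groups, the meaning of this is given by a theorem of Hrushovski and Pillay \cite{HP}: one-based groups are abelian up to finite index, and their types are generic types of cosets. The goal of this article is to prove both assertions for all groups interpretable in all oags.

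As a corollary, piecewise linearity extends from the groups $G^n$ to arbitrary interpretable groups. We also find that every interpretable group is, up to bounded index, a subquotient of some $G^n$.

The known cases rest on cell decomposition and dimension. A general oag can have infinite definable families of convex subgroups, and then it does not even have finite dp-rank \cite{HH}. Moreover, an element of an interpretable group could be a coset of a subgroup which itself varies with the element. Piecewise linearity of maps $G^n\to G$ gives no control over a group law on such objects.

We get around this by never describing the imaginaries. Instead, we prove three properties of indiscernible sequences of tuples from the main sort. The first says that if $(u_i)$ is indiscernible, then $u_1-u_2+u_3$ has the same type as $u_1$. The second produces types which are invariant under translations. The third says that if a formula has a solution at each point of a product of mutually indiscernible sequences, then the solution can be chosen as a sum, with one summand depending on each sequence.

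The third property is the one which reaches the imaginaries. It gives representatives of products $h_1\cdots h_k$ in an interpretable group which depend additively on the factors. Applied to partial sums of these representatives, the first property then exchanges two adjacent blocks of factors, and this forces commutativity.

To prove the three properties, we use a variant of the quantifier elimination of \cite{CH} in which the auxiliary sorts record leading terms, and not only convex subgroups. It has a short proof, which we include.

Section~\ref{sect:results} contains the statements, the deduction of the corollaries, and a comparison to earlier work. Section~\ref{sect:rv} introduces leading terms. The main proofs are in Section~\ref{sect:proofs}, and Section~\ref{sect:ex} gives examples.

\section{The results}\label{sect:results}

\subsection{Generalities and basic notation}

Throughout, $G$ is a non-trivial oag in the language $\Loag=\{0,+,-,<\}$, and $\GG$ is a monster model of its theory. ``Definable'' and ``interpretable'' allow parameters. Parameter sets are small subsets of $\GG$, and $a\equiv_B a'$ means $\tp(a/B)=\tp(a'/B)$. A type over a small set is identified with its set of realizations. Indiscernible sequences are indexed by $\QQ$ or by an open interval of $\QQ$. A \emph{difference} of a sequence $(u_i)$ is an element $u_i-u_j$ with $i\ne j$.

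By Gurevich and Schmitt \cite{GS}, every oag has NIP. In particular, an interpretable group $H$ has a smallest type-definable subgroup $H^{00}$ of bounded index. We refer to \cite{Sim} for this and other standard facts on NIP.

\subsection{Interpretable groups are virtually abelian}

\begin{theorem}\label{thm:ab}
Every group interpretable in an ordered abelian group has a definable abelian subgroup of finite index.
\end{theorem}

\begin{cor}\label{cor:field}
Let $A_1,A_2,A_3$ be abelian groups interpretable in an oag. Every definable bi-additive map $\beta\colon A_1\times A_2\to A_3$ vanishes on a product of subgroups of finite index. In particular, no oag interprets an infinite field.
\end{cor}

\begin{proof}
Give $A_1\times A_2\times A_3$ the group law
\[
(a,b,c)(a',b',c')=(a+a',b+b',c+c'+\beta(a,b')).
\]
Then $(a,0,0)$ and $(0,b,0)$ commute iff $\beta(a,b)=0$. Intersect an abelian subgroup of finite index with $A_1$ and with $A_2$.
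\end{proof}

\subsection{Types are generic in cosets}

For a subset $p$ of an abelian group, write $p-p:=\{a-a'\mid a,a'\in p\}$.

\begin{theorem}\label{thm:coset}
Let $H$ be an abelian group interpretable over a model $M\prec\GG$, and let $\pi\colon X\to H$ be an $M$-definable surjection with $X\subseteq\GG^n$. Let $\tilde p\subseteq X$ be a complete type over $M$, and set $p:=\pi(\tilde p)$.
\begin{enumerate}
\item The sets $\tilde p-\tilde p$ and $p-p$ are subgroups of $\GG^n$ and $H$, and $a-a'\mapsto\pi(a)-\pi(a')$ is a well-defined homomorphism from the first onto the second.
\item The type $p$ has a global extension which is invariant under translation by every element of $p-p$.
\end{enumerate}
\end{theorem}

Every complete type $p\subseteq H$ over $M$ arises in this way. It lies in a single coset of the type-definable group $p-p$, and (2) is what we mean by saying that it is generic there. We deduce two corollaries at once.

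\begin{cor}\label{cor:affine}
Let $H_1,H_2$ be groups interpretable in an oag $G$, let $f\colon Z\to H_2$ be definable with $Z\subseteq H_1$, and let $r\ge1$. Then $Z$ has a finite partition into definable sets such that, whenever $x_1,y_1,\dots,x_r,y_r$ lie in one piece,
\[
x_1y_1^{-1}\cdots x_ry_r^{-1}=1\ \Longrightarrow\ f(x_1)f(y_1)^{-1}\cdots f(x_r)f(y_r)^{-1}=1.
\]
\end{cor}

\begin{proof}
After cutting along the right cosets of the subgroups from Theorem~\ref{thm:ab} and translating, we may assume that both groups are abelian. Let $p\subseteq H_1\times H_2$ be a complete type over $G$ contained in the graph of $f$. If $(0,h)\in p-p$, then $h=0$, because $f$ is a function. Since $p-p$ is a group, the implication holds on the projection of $p$ to $Z$. By compactness it holds on a $G$-definable set containing that projection, and finitely many such sets cover $Z$.
\end{proof}

\begin{cor}\label{cor:H00}
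Let $H$ be a group interpretable in $\GG$ as a quotient of a subset of $\GG^n$. Then there are a type-definable subgroup $\Lambda\subseteq\GG^n$ and a definable function whose restriction to $\Lambda$ is a homomorphism onto $H^{00}$.
\end{cor}

\begin{proof}
We may assume that $H$ is abelian and defined over a model $M$. The abelian group $H(M)$ carries an invariant finitely additive probability measure. Choose a complete type $p$ over $M$ all of whose formulas $Y$ have positive measure. For such $Y$, every sufficiently long finite sequence in $H(M)$ has a difference in $Y-Y$, and so the same holds in $H$. Hence the group $p-p=\bigcap_Y(Y-Y)$ contains all differences of $M$-indiscernible sequences, and therefore has bounded index. As $p$ lies in a single coset of $H^{00}$, we get $p-p=H^{00}$.

Now apply Theorem~\ref{thm:coset}(1). The graph of the homomorphism is type-definable, so by compactness it is contained in the graph of a definable function.
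\end{proof}

In a henselian valued field of residue characteristic zero, the value group $\Gamma$ is stably embedded as a pure oag. So these results also apply there, to each interpretable group which is a definable image of a subset of some $\Gamma^n$.

\subsection{Counting incidences}

Linearity also has a combinatorial form.

\begin{theorem}\label{thm:zar}
For each $\Loag$-formula $\phi(x,y)$, there is a constant $c$ with the following property. Let $X,Y$ be sets of at most $n\ge2$ tuples from an arbitrary oag. If the bipartite graph defined by $\phi$ on $X\times Y$ contains no $K_{k,k}$, then it has at most $c\,k\,n(\log_2 n)^c$ edges.
\end{theorem}

By \cite{Wal}, such bounds exclude infinite fields even under the much weaker notion of local trace definability. In particular, none is interpretable in the Shelah expansion of an oag.

\subsection{Three properties of indiscernible sequences}

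A \emph{grid} is a product $D=D_1\times\dots\times D_k$ of non-empty sets. A function $F$ from $D$ to an abelian group is \emph{additive} if it has the form $F(i)=\sum_mF_m(i_m)$. Fix $o\in D$, and let $o[m,t]$ be $o$ with its $m$-th coordinate replaced by $t$. These points form the \emph{axes} through $o$. Then $F$ is additive iff
\begin{equation}\label{eq:add}
F(i)=F(o)+\sum_m\big(F(o[m,i_m])-F(o)\big)\qquad\text{for all }i\in D,
\end{equation}
and any function on the axes has a unique additive extension.

\begin{prop}\label{prop:three}
The following hold for sequences of tuples from $\GG$.
\begin{itemize}
\item[(M)] If $(u_i)$ is indiscernible over $B$, then $u_1-u_2+u_3\equiv_Bu_1$.
\item[(T)] Let $I,J,K$ be mutually indiscernible sequences of $n$-tuples with $IJ\equiv JK$. Suppose that $I$ and $K$ are mutually indiscernible over a set $B\supseteq J$. Then $u+w+\lambda\equiv_Bu+w$ for all $u\in I$, $w\in K$ and all differences $\lambda$ of $J$.
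\item[(W)] Let $(a^1_i),\dots,(a^k_i)$ be mutually indiscernible over the parameters of a formula $\phi$. For $i\in\QQ^k$ put $a(i):=(a^1_{i_1},\dots,a^k_{i_k})$, and suppose that $\exists z\,\phi(a(0),z)$ holds. Then on every finite grid $D\subseteq\QQ^k$ there is an additive function $z$ such that $\phi(a(i),z(i))$ holds for all $i\in D$.
\end{itemize}
\end{prop}

The letters stand for Mal'tsev, translation and witness.

\begin{rem}\label{rem:W}
Suppose that the conclusion of (W) holds for $\phi$, and that the sequences are mutually indiscernible over a set $B$ containing the parameters of $\phi$. By Ramsey's theorem, compactness and an automorphism, there are $b^m_i$ such that the sequences $(a^m_ib^m_i)_i$ are mutually indiscernible over $B$ and $\phi(a(i),\sum_mb^m_{i_m})$ holds for all $i\in\QQ^k$. In particular, by induction it is enough to prove (W) for a single variable $z$.
\end{rem}

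\subsection{Comparison to earlier work}

Eleftheriou and Starchenko \cite{ES} describe the definably compact, definably connected groups in ordered vector spaces as quotients by lattices. For models of Presburger arithmetic, Onshuus and Vicar\'ia \cite{OV} prove Theorem~\ref{thm:ab} and describe the bounded groups. In those settings these descriptions are finer than Corollary~\ref{cor:H00}, which concerns only $H^{00}$. To our knowledge, Theorems~\ref{thm:ab} and~\ref{thm:coset} are new for general oags. Definable functions into quotients of $G$ are studied by Wells \cite{Wel}, and imaginaries in bounded regular rank by Vicar\'ia \cite{Vic}.

For ordered vector spaces, Theorem~\ref{thm:zar} is due to Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT}, who also treat hypergraphs. Walsberg \cite{Wal} obtains near linear bounds for oags of bounded regular rank. The problem of Zarankiewicz bounds for oags in general is recorded in \cite[Section~9]{EP}. Okura \cite{Oku} proved that every oag has a distal expansion. This yields weaker incidence bounds, of the kind which also hold in the real field.

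The chain of all convex subgroups was used as a sort by Gurevich \cite{Gur}. The view of the maps $\mathfrak s_n$ of \cite{CH} as valuations with ribs is taken from \cite{HLT,Oku}. Our quantifier elimination is modelled on those for henselian fields \cite{Bas} and for pure short exact sequences \cite{ACGZ}.

\section{Leading terms}\label{sect:rv}

\subsection{The ribs and the structure $\RV$}

Let $C$ be the chain of all convex subgroups of $G$, with an additional least element $-\infty$. We write $G_\alpha$ for the subgroup $\alpha\in C$, and $G_{-\infty}:=0$. The letter $N$ denotes a finitely generated abelian group, given as a quotient of some $\ZZ^d$. For $\nu\in N^n$, we call the map $x\mapsto x\otimes\nu:=\sum_jx_j\otimes\nu_j$ from $G^n$ to $G\otimes N$ a \emph{term}.

Since $G/G_\alpha$ is torsion free, $G_\alpha\otimes N$ is a subgroup of $G\otimes N$. Tensor products commute with directed unions, so for non-zero $u\in G\otimes N$ there is a largest convex subgroup $\alpha$ with $u\notin G_\alpha\otimes N$. We denote it by $s(u)$ and set $s(0):=-\infty$. For $N=\ZZ$ this is the natural valuation, and for $N=\ZZ/n\ZZ$ it is essentially $\mathfrak s_n$. We have $s(u-u')\le\max\{s(u),s(u')\}$, and for $\alpha\neq-\infty$ we have $s(u)<\alpha$ iff $u\in G_\alpha\otimes N$.

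\begin{defn}
For $\alpha\in C$, set
\[
R_\alpha(N):=\{u\in G\otimes N\mid s(u)\le\alpha\}\,/\,(G_\alpha\otimes N).
\]
The \emph{rib} $R_\alpha$ is the many-sorted structure consisting of the groups $R_\alpha(N)$, the maps between them induced by all homomorphisms $N\to N'$, and the order on $R_\alpha(\ZZ)$.

The structure $\RV$ has a sort $\coprod_\alpha R_\alpha(N)$ for each $N$. An element of $R_\alpha(N)$ has \emph{position} $\alpha$. The language of $\RV$ is relational: it has relations comparing positions, and the relations and graphs of functions of the ribs, interpreted in each rib separately.

The \emph{leading term} $\rv(u)$ of $u\in G\otimes N$ is its class in $R_{s(u)}(N)$.
\end{defn}

We regard $\rho\in R_\alpha(N)$ as a coset in $G\otimes N$. It is a value of $\rv$ iff $\rho\ne0$ or $\alpha=-\infty$, and then $u\in\rho$ iff $\rv(u)=\rho$. Otherwise, $u\in\rho$ iff $s(u)<\alpha$. So ``$u\in\rho$'' is an $\RV$-formula in $\rv(u)$ and $\rho$. Note also that $R_\alpha(N\oplus N')=R_\alpha(N)\oplus R_\alpha(N')$.

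\subsection{Systems of congruences}

Quantifier elimination uses the following lemma only when $D$ is a point. The general case is needed for (W).

\begin{lem}\label{lem:system}
Let $D$ be a finite grid. For $j=1,\dots,t$, let $\mu_j\in N_j$ and let $w_j\colon D\to G\otimes N_j$ be additive. Let $P_1(i)\subseteq\dots\subseteq P_t(i)$ be convex subgroups, each depending on at most one coordinate of $i\in D$. Suppose that for each $l$ and each $i$, the system
\begin{equation}\tag{$*_l$}
y\otimes\mu_j\equiv w_j(i)\mod P_l(i)\otimes N_j\qquad(j\le l)
\end{equation}
has a solution $y\in G$. Then there is an additive $y\colon D\to G$ with
\[
y(i)\otimes\mu_j\equiv w_j(i)\mod P_j(i)\otimes N_j\qquad(j\le t,\ i\in D).
\]
\end{lem}

Conversely, a solution of the last system at $i$ solves each $(*_l)$ at $i$.

\begin{proof}
Fix $l$, and first consider any system with additive right hand sides in which each modulus comes from $0$ or from $P_l(i)$. If it is solvable for each $i$, then it has an additive solution. Indeed, choose $o\in D$ with $P_l(o)$ minimal, choose solutions on the axes through $o$, and extend additively. Each $P_l(o[m,i_m])$ equals $P_l(o)$ or $P_l(i)$, so it is contained in $P_l(i)$. By \eqref{eq:add}, we get a solution at $i$.

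Now suppose inductively that $y$ is an additive solution of the first $l-1$ congruences, and let $z$ be an additive solution of $(*_l)$. Set $N:=\bigoplus_{j<l}N_j$, $\mu:=(\mu_j)_{j<l}$ and $N':=N/\ZZ\mu$. Then $(z(i)-y(i))\otimes\mu$ lies in $P_l(i)\otimes N$. It vanishes in $G\otimes N'$, and hence in the subgroup $P_l(i)\otimes N'$. By right exactness of the tensor product, there is $e(i)$ with
\[
e(i)\in P_l(i)\quad\text{and}\quad e(i)\otimes\mu=(z(i)-y(i))\otimes\mu.
\]
By the first paragraph, $e$ can be chosen additive. Then $z-e$ solves the first $l$ congruences.
\end{proof}

\subsection{Eliminating the main sort quantifiers}

Call a formula \emph{special} if it has the form $\psi(\rv(x\otimes\nu_1),\dots,\rv(x\otimes\nu_t),\xi)$, where $\psi$ is an $\RV$-formula, $x$ is a tuple of variables for $G$, and $\xi$ is a tuple of variables for $\RV$.

\begin{prop}\label{prop:qe}
Up to equivalence, special formulas are closed under quantification over $G$. In particular, every $\Loag$-formula is equivalent to a special formula, which does not depend on $G$.
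\end{prop}

\begin{proof}
The atoms of $\Loag$ are equivalent to special formulas, since $x\in G$ has the same sign as $\rv(x\otimes1)$. Special formulas are closed under boolean combinations and under quantification over $\RV$. By introducing variables $\rho_j$ for the leading terms, it remains to treat
\[
\exists y\,\bigwedge_{j\le t}x\otimes\nu_j+y\otimes\mu_j\in\rho_j.
\]
We distinguish cases according to the order of the positions $\alpha_j$ of the $\rho_j$, and we merge conditions at the same position using direct sums. So assume $\alpha_1<\dots<\alpha_t$.

Choose $c_j\in\rho_j$. By Lemma~\ref{lem:system}, with $P_j=G_{\alpha_j}$ and $w_j=c_j-x\otimes\nu_j$, our formula holds iff each $(*_l)$ is solvable. Fix $l$ and set $N:=\bigoplus_{j\le l}N_j$, $\mu:=(\mu_j)_{j\le l}$ and $\nu:=(\nu_j)_{j\le l}$. For $j<l$ we have $c_j\in G_{\alpha_l}\otimes N_j$. Thus $(*_l)$ says
\[
x\otimes\nu+y\otimes\mu\in\sigma,\qquad\text{where }\sigma:=(0,\dots,0,\rho_l)\in R_{\alpha_l}(N).
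\]
Let $\nu'$ and $\sigma'$ be the images of $\nu$ and $\sigma$ under $N\to N/\ZZ\mu$. By right exactness, such a $y$ exists iff $x\otimes\nu'\in\sigma'$. This is a special formula.
\end{proof}

\subsection{Definable sets in $\RV$}

For a convex set $S\subseteq C$, let $\RV|S$ be the substructure of elements with position in $S$. For a tuple $r$, let $r|S$ be the subtuple of entries lying there. Given an $\RV$-formula $\psi$, fix a finite sublanguage containing its symbols and the position comparisons on its sorts, and let $q$ be its quantifier rank. By a \emph{$q$-type}, we mean a type for formulas of rank at most $q$ in that sublanguage. For given variables there are finitely many, each described by a formula.

\begin{lem}\label{lem:comp}
Let $C$ be partitioned into finitely many convex sets $S$. The truth of $\psi(r)$ depends only on which piece each entry of $r$ lies in, and on the $q$-types of the tuples $r|S$ in $\RV|S$.
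\end{lem}

\begin{proof}
Play the Ehrenfeucht--Fra\"iss\'e game separately in each piece. The relations between elements of different pieces depend only on the pieces.
\end{proof}

In a rib, every sort is definably a direct sum of sorts $R_\alpha(\ZZ)$ and $R_\alpha(\ZZ/n\ZZ)$, so we only consider variables of these sorts. Let $1$ be the least positive element of $R_\alpha(\ZZ)$ if there is one, and $0$ otherwise.

\begin{lem}\label{lem:rib}
The group $R_\alpha(\ZZ)$ is archimedean. In $R_\alpha$, each formula $\psi$ without parameters is equivalent to a boolean combination of
\begin{itemize}
\item[(a)] inequalities between $\ZZ$-linear combinations of $1$ and of variables of sort $R_\alpha(\ZZ)$, and
\item[(b)] $\emptyset$-definable cosets of subgroups which contain all multiples of some integer $d\ge1$.
\end{itemize}
The number of these atoms is bounded in terms of $\psi$ alone.
\end{lem}

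\begin{proof}
Finitely many torsion sorts, with maps between them, can be viewed as one module of bounded exponent. For formulas in these sorts, the claim is the Baur--Monk theorem: every formula is equivalent to a boolean combination of positive primitive formulas and sentences \cite[Appendix~A.1]{Hod}. This settles the case $R_\alpha(\ZZ)=0$.

Otherwise, $\alpha$ has a successor $\beta$ in $C$. Then $A:=G_\beta/G_\alpha$ is archimedean and $R_\alpha(N)=A\otimes N$. Write $\psi=\psi(x,y)$ with $x$ in $A$ and $y$ in torsion sorts, and pull it back to a formula $\psi'(x,y')$ about $A$, where $y'$ represents $y$. All models of the theory of archimedean groups eliminate quantifiers once $1$ and the congruence relations are added \cite{Wei}. So we may take $\psi'$ quantifier free, and by compactness from a finite list depending only on $\psi$.

Let $d$ be a common multiple of its moduli and of the exponents of the sorts of $y$. By adding multiples of $d$, we can make each entry of $y'$ much larger than the previous ones and than $x$ and $1$. This does not change the truth of $\psi'$ or of its congruences, and it gives a fixed truth value to each equation or inequality involving $y'$. So we may assume that $y'$ occurs only in congruences. Then $\psi$ is a boolean combination of atoms (a) and of formulas in torsion sorts, applied to $y$ and to the classes of $x$ and $1$ modulo $d$. The first paragraph applies to the latter.
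\end{proof}

\section{The main proofs}\label{sect:proofs}

\subsection{The three properties in a rib}

\begin{lem}\label{lem:rib-three}
\textup{(M)}, \textup{(T)} and \textup{(W)} hold in every rib.
\end{lem}

\begin{proof}
We may work in a monster model $R$ of the theory of the rib. In (M) and (W), we absorb the parameters into the sequences. We use the atoms of Lemma~\ref{lem:rib}.

\emph{Proof of} (M). A linear form $\ell$ is monotone along $(u_i)$, so $\ell(u_1-u_2+u_3)$ lies between $\ell(u_1)$ and $\ell(u_3)$. This deals with inequalities. If the $u_i$ lie in a coset of a subgroup $E$ as in (b), then so does $u_1-u_2+u_3$. Conversely, if $u_1-u_2+u_3$ lies in the coset, then so does $u_1-u_2+u_4$. Hence all differences of the sequence lie in $E$, and $u_1$ lies in the coset.

\emph{Proof of} (T). With parameters from $B$, an atom (b) defines the empty set or a coset of a $\emptyset$-definable group $E$. If this coset contains $u+w$ or $u+w+\lambda$, then varying $w$ shows that the differences of $K$ lie in $E$. As $J\equiv K$, we get $\lambda\in E$, so the coset contains both elements.

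Now consider an inequality $\ell(x)>b$ with $\ell(\lambda)\neq0$. Let $\delta_I,\delta_J,\delta_K$ be differences of $I,J,K$. By mutual indiscernibility, the comparison of $|\ell(\delta_I)|$ with $|\ell(\delta_J)|$ does not depend on their choice. It is not an equality, since $\ell$ is strictly monotone on $J$. It agrees with the comparison of $|\ell(\delta_J)|$ with $|\ell(\delta_K)|$, since $IJ\equiv JK$. So $|\ell(\lambda)|$ is smaller than all $|\ell(\delta_I)|$ or than all $|\ell(\delta_K)|$, say the latter. Then $\ell(u+w+\lambda)$ lies between $\ell(u+w')$ and $\ell(u+w'')$ for some $w',w''\in K$. Since $K$ is indiscernible over $Bu$, the inequality has the same truth value at $u+w+\lambda$ as at $u+w$.

\emph{Proof of} (W). By Remark~\ref{rem:W}, assume that $z$ is a single variable. Choose witnesses $z(i)$ for $i\in\QQ^k$ and put $t(i):=(a(i),z(i))$. By the product Ramsey theorem, compactness and an automorphism, we may assume that the type of the array $t$ is unchanged by applying an order automorphism of $\QQ$ in any coordinate. We may also assume $D\subseteq\QQ_{>0}^k$.

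Let $z'$ be the additive function which agrees with $z$ on the axes through $0$, and set $t':=(a,z')$. Then $t'$ is the additive extension of $t$ from these axes. If a coset (b), say of $E$, contains the $t(i)$, then it contains the $t'(i)$. Conversely, if it contains $t'(i)$ for one $i\in\QQ_{>0}^k$, then it does so for all such $i$. Varying $i_m$ shows that $t(0[m,i_m])$ is constant modulo $E$ for $i_m>0$. By indiscernibility, $t$ is then constant modulo $E$ in every coordinate, so the coset contains the $t(i)$. Thus on $D$, the tuples $t$ and $t'$ satisfy the same atoms (b). We are done unless $z$ is of sort $R(\ZZ)\ne0$.

In that case, the inequalities of $\phi$ compare $z$ with finitely many additive functions into $R(\ZZ)\otimes\QQ$, and the result is independent of $i$. If $z$ differs from one of them by a rational multiple of $1$, then this multiple is constant, so $z$ is additive already. Otherwise, let $L<z<U$ be the nearest of these functions; a missing bound is replaced by a constant far beyond all values on $D$. If $R(\ZZ)$ is discrete, then $U-L$ exceeds every integer.

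Let $d$ work for all atoms (b) of $\phi$. On the axes through a point of $D$, choose $z''\in z'+dR(\ZZ)$ within $\varepsilon$ of $(L+U)/2$. Here we can take $\varepsilon=d$ in the discrete case. In the dense case, $dR(\ZZ)$ is dense in $R(\ZZ)\otimes\QQ$, and we take $\varepsilon$ smaller than all values of $(U-L)/4k$ on $D$. Extend $z''$ additively. By \eqref{eq:add}, on all of $D$ it is congruent to $z'$ modulo $d$ and within $2k\varepsilon$ of $(L+U)/2$. So $L<z''<U$, and $z''$ is the required witness.
\end{proof}

\subsection{The three properties in the group}

We now form $\RV$ from the monster model $\GG$. Every automorphism of $\GG$ acts on $\RV$, compatibly with $\rv$. Since tuples of the same type in $\GG$ are conjugate, indiscernibility in $\GG$ applies to all statements about $s$ and $\rv$. We never need $\RV$ to be saturated.

\begin{lem}\label{lem:decomp}
Let $a(i)$ be as in \textup{(W)}, and let $r(i)$ be a finite tuple of leading terms $\rv(a(i)\otimes\nu)$. Then $C$ has a finite partition into points and open intervals such that for $i\in(-1,1)^k$, the following hold.
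\begin{enumerate}
\item Each entry of $r(i)$ lies in a piece independent of $i$. For each piece $S$, the type of $r(i)|S$ in $\RV|S$ is independent of $i$.
\item If $S$ is one of the intervals, then $r(i)|S$ depends on only one coordinate $i_m$. The positions of its entries are either all strictly increasing or all strictly decreasing in $i_m$.
\item If $S=\{\alpha\}$ is one of the points, then $r(i)|S=\sum_m r^m_{i_m}$ for mutually indiscernible sequences $(r^m_i)_i$ in $R_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Write one of the terms as $w(i)=\sum_mw^m_{i_m}$. Suppose that $s(w(i))$ is not constant on $\QQ^k$. Then it is strictly monotone in some coordinate $i_m$. If it is increasing, then $\rv(w(i))=\rv(w^m_{i_m}-w^m_{i_m-1})$, and if it is decreasing, the same holds with $i_m+1$. So $\rv(w(i))$ depends only on $i_m$. Call such a term \emph{moving}.

As points of the partition, take the constant positions, and the positions of each moving term at $i_m=\pm1$. For $i\in(-1,1)^k$, some automorphism fixes all $a^m_{\pm1}$ and sends $a(0)$ to $a(i)$. It fixes the chosen points, which proves (1). By strict monotonicity, the moving terms are exactly those which lie in the intervals. If $w(i)$ has constant position $\alpha$, its class in $R_\alpha$ is the sum of the classes of $w(1,\dots,1)$ and of the $w^m_{i_m}-w^m_1$. This gives (3).

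For (2), let $\gamma(i_m)$ and $\gamma'(i_{m'})$ be the positions of two moving terms in the same interval. Then $\gamma'(0)$ lies strictly between $\gamma(-1)$ and $\gamma(1)$, so $m=m'$ by mutual indiscernibility. If $\gamma$ is increasing, then $\gamma(-1)<\gamma'(0)<\gamma(1)$, and indiscernibility gives $\gamma(1)<\gamma'(2)$. So $\gamma'$ is increasing too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
By Proposition~\ref{prop:qe}, we only need to consider special formulas. As before, the parameters in (M) and (W) are absorbed into the sequences.

\medskip\noindent\textbf{Part 1: property (M).}
Apply Lemma~\ref{lem:decomp} with $k=1$ to the terms of a special formula. Take $-1<i<j<l<1$, and let $r^*$ be the corresponding tuple of leading terms at $u_i-u_j+u_l$. For terms with increasing position, the entry of $r^*$ is that of $r(l)$. For terms with decreasing position, it is that of $r(i)$. The terms with constant position $\alpha$ have the classes $r(i)-r(j)+r(l)$ in $R_\alpha$. By Lemma~\ref{lem:rib-three}, this tuple has the type of $r(i)|\{\alpha\}$. In particular, its entries are non-zero unless $\alpha=-\infty$, so they are the entries of $r^*$. By Lemma~\ref{lem:decomp}(1) and (2), $r^*$ and $r(i)$ have the same type in each piece. Now apply Lemma~\ref{lem:comp}.

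\medskip\noindent\textbf{Part 2: property (T).}
Write $I=(u_i)$, $J=(v_i)$ and $K=(w_i)$. A formula over $B$ involves finitely many leading terms $\rv(\ell(x)+b)$, where $\ell$ is a term and $b$ is the value of a term on $B$. Fix one of them and set $e:=\ell(u+w)+b$. Since $s(\ell(u+w_i)+b)$ is monotone in $i$, there is a difference $\delta_K$ of $K$ with $s(\ell(\delta_K))\le s(e)$. The same holds for $I$.

The comparison of $s(\ell(\delta_I))$ with $s(\ell(\delta_J))$ is independent of the chosen differences, and it agrees with that of $s(\ell(\delta_J))$ with $s(\ell(\delta_K))$. If it is strict, then $s(\ell(\lambda))<s(e)$. Otherwise, $s\circ\ell$ has one value $\alpha$ on all differences of all three sequences, and $\alpha\le s(e)$. So $\rv(e+\ell(\lambda))=\rv(e)$, except possibly in the second case when $s(e)=\alpha\ne-\infty$. Call such a position $\alpha$ \emph{critical}.

Fix a critical $\alpha$, and consider all of our expressions $\ell(x)+b$ with $s(e)=\alpha$. Since $\alpha$ is determined by $J\subseteq B$, we have $s(\ell(u_i+w_j)+b)=\alpha$ for all $i,j$. So $s\circ\ell\le\alpha$ on the differences of $I$ and $K$, and by the preceding comparison also on those of $J$.

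Fix an index $t$ below those involved in $u,w,\lambda$. For $i>t$, let $\bar u_i$ be the tuple of classes in $R_\alpha$ of the elements $\ell(u_i-u_t)$, and define $\bar v_i,\bar w_i$ likewise. Let $\bar b$ be the tuple of classes of the $\ell(u_t+w_t)+b$. The automorphisms witnessing the hypotheses of (T) fix $\alpha$, because it is recovered in the same way from every difference of each sequence. So the three new sequences satisfy these hypotheses in $R_\alpha$, over $\bar b$ and the $\bar v_i$. By Lemma~\ref{lem:rib-three}, the tuple of classes of the $e+\ell(\lambda)$ has the same type in $R_\alpha$ as the tuple of classes of the $e$. In particular its entries are non-zero, so they are the leading terms. Apply Lemma~\ref{lem:comp}, cutting $C$ at the critical positions.

\medskip\noindent\textbf{Part 3: property (W).}
We may assume that $z$ is a single variable and that $D\subseteq(-1,1)^k$. Write $\phi(x,z)$ as $\psi\big((\rv(x\otimes\nu_j+z\otimes\mu_j))_{j\le t}\big)$. By Proposition~\ref{prop:qe}, the formula
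\[
\psi(\rho)\wedge\exists z\bigwedge_j\rv(a(i)\otimes\nu_j+z\otimes\mu_j)=\rho_j
\]
is equivalent to $\chi(r(i),\rho)$, for an $\RV$-formula $\chi$ and a tuple $r(i)$ as in Lemma~\ref{lem:decomp}. Take the partition from that lemma, and choose $\rho^0$ with $\chi(r(0),\rho^0)$.

For $i\in D$ and each piece $S$, we choose $\rho(i)|S$ so that $(r(i),\rho(i))|S$ has the $q$-type of $(r(0),\rho^0)|S$, with $q$ given by $\chi$. On an interval, Lemma~\ref{lem:decomp}(1) and (2) allow a choice depending on only one coordinate. On a point, Lemma~\ref{lem:decomp}(3) and property (W) for the rib allow an additive choice. By Lemma~\ref{lem:comp}, $\chi(r(i),\rho(i))$ holds on $D$.

Each $\rho_j(i)$ has additive representatives $c_j(i)\in\GG\otimes N_j$. This is clear if it depends on one coordinate. Otherwise, lift it on the axes through a point and extend additively. The position $\alpha_j(i)$ of $\rho_j(i)$ depends on at most one coordinate, and the order of these positions is independent of $i$. For each $i$, the system
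\[
z\otimes\mu_j\equiv c_j(i)-a(i)\otimes\nu_j\mod\GG_{\alpha_j(i)}\otimes N_j\qquad(j\le t)
\]
is solvable. By Lemma~\ref{lem:system}, it has an additive solution $z(i)$. Since each $\rho_j(i)$ is a value of $\rv$, the leading terms at $(a(i),z(i))$ are the $\rho_j(i)$. Hence $\phi(a(i),z(i))$ holds.
\end{proof}

\subsection{Exchanging two blocks of factors}

From here to the end of Section~\ref{subsect:coset}, we use only Proposition~\ref{prop:three} and NIP. Passing from rewritable products to elements with finitely many conjugates is an idea from the study of permutational properties of groups \cite{CLMR}.

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Work in $\GG$, and let $\pi\colon X\to H$ be a definable surjection onto the given group, with $X\subseteq\GG^n$. Let $\psi(y,z;c)$ say that $c$, $c+y$, $c+z$ and $c+y+z$ lie in $X$ and that
\[
\pi(c+y)\,\pi(c)^{-1}\,\pi(c+z)=\pi(c+y+z).
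\]
By (M), Ramsey's theorem and compactness, there is a $k$ with the following property: for any $c$ and any pairs $u_0,\dots,u_k$ satisfying $\psi(\,\cdot\,;c)$, there are $i<j<l$ such that $u_i-u_j+u_l$ satisfies it too.

Let $F$ be the subgroup of elements of $H$ whose centralizer has finite index. Suppose for a contradiction that $F$ has infinite index. Given $h^m_0,h^m_1\in H$ for $1\le m\le k$, put
\[
p_m:=h^1_0\cdots h^m_0,\qquad g_m:=p_{m-1}\,h^m_1(h^m_0)^{-1}\,p_{m-1}^{-1}.
\]
For $\sigma\subseteq\{1,\dots,k\}$, let $g_\sigma$ be the product of the $g_m$ with $m\in\sigma$, in increasing order. If $\epsilon$ is the indicator function of $\sigma$, then by induction
\begin{equation}\label{eq:prod}
h^1_{\epsilon(1)}\cdots h^k_{\epsilon(k)}=g_\sigma\,p_k.
\end{equation}

We first construct $k$ sequences $(h^m_t)_t$ of any prescribed finite length with the following property. Whenever two indices in each sequence take, in order, the roles of $0$ and $1$, we have $g_{(i,j]}\notin F$ for $i<j$, and
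\begin{equation}\label{eq:noncomm}
g_{(i,j]}\,g_{(j,l]}\ne g_{(j,l]}\,g_{(i,j]}\qquad(0\le i<j<l\le k).
\end{equation}
Choose the $h^m_t$ in the lexicographic order of $(m,t)$. At each step there are finitely many new conditions. Each excludes a two-sided translate of $F$, or of the centralizer of an element already known to lie outside $F$. So each excludes a coset of a subgroup of infinite index. By Neumann's lemma \cite{Neu}, finitely many such cosets do not cover $H$.

By Ramsey's theorem and compactness, we obtain sequences $(a^m_t)_t$ in $X$, mutually indiscernible over the parameters of $\pi$ and $H$, whose images satisfy \eqref{eq:noncomm}. Apply (W) to the formula $\pi(z)=\pi(x_1)\cdots\pi(x_k)$ and the grid $\{0,1\}^k$. By \eqref{eq:prod}, we get $c,v_1,\dots,v_k\in\GG^n$ such that, with $v_\sigma:=\sum_{m\in\sigma}v_m$,
\[
\pi(c+v_\sigma)=g_\sigma\,p_k\qquad\text{for all }\sigma.
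\]
The pairs $u_t:=(v_{(0,t]},v_{(t,k]})$ satisfy $\psi(\,\cdot\,;c)$. Hence for some $i<j<l$, so does
\[
u_i-u_j+u_l=\big(v_{(0,i]\cup(j,l]},\ v_{(i,j]\cup(l,k]}\big).
\]
This says $g_{(0,i]}\,g_{(j,l]}\,g_{(i,j]}\,g_{(l,k]}=g_{(0,k]}$, which contradicts \eqref{eq:noncomm}.

So $F$ has finite index. It is the increasing union of the definable sets $F_d$ of elements with at most $d$ conjugates. Applying saturation to the decomposition of $H$ into cosets of $F$, we find that $F=F_d$ for some $d$. By NIP and the Baldwin--Saxl lemma \cite[Chapter~2]{Sim}, there is a $b$ such that every finite intersection of centralizers is an intersection of at most $b$ of them. So the centralizer of $F$ has index at most $d^b$, and the center of $F$ has finite index in $H$. This subgroup is $\emptyset$-definable in the group $H$, so the conclusion descends from $\GG$ to $G$.
\end{proof}

\subsection{From indiscernible sequences to cosets}\label{subsect:coset}

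We first extend (M) to the group law of an interpretable group.

\begin{lem}\label{lem:MH}
Let $H$ be an abelian group interpretable over a model $M$, and let $(h_i)$ be an $M$-indiscernible sequence in $H$. Then $h_1-h_2+h_3\equiv_Mh_1$.
\end{lem}

\begin{proof}
Let $\pi\colon X\to H$ be as in Theorem~\ref{thm:coset}. We may assume that $h_i=\pi(a_i)$ for an $M$-indiscernible sequence $(a_i)$. For any $k$, disjoint intervals of it give $k$ copies $(a^m_i)_i$ which are mutually indiscernible over $M$. By (W) and Remark~\ref{rem:W}, they extend to sequences $(a^m_ib^m_i)_i$, mutually indiscernible over $M$, with
\[
\pi\Big(\sum_mb^m_{i_m}\Big)=\sum_m\pi(a^m_{i_m}).
\]
Given finitely many formulas, if $k$ is large then Ramsey's theorem yields $m_1<m_2<m_3$ such that $b^{m_1}b^{m_2}$ and $b^{m_2}b^{m_3}$ agree on them. Let $c$ be the sum of the $b^m_0$ for the other $m$.

By compactness and an automorphism over $M$, we thus find $c$ and sequences $I=(u_i)$, $J=(v_i)$, $K=(w_i)$ with the following properties. We have $IJ\equiv JK$; the sequences $I$, $(v_ia_i)_i$ and $K$ are mutually indiscernible over $Mc$; and $x:=c+u_0+v_0+w_0$ satisfies
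\begin{equation}\label{eq:shift}
\pi(x+v_j-v_0)=\pi(x)+h_j-h_0\qquad\text{for all }j.
\end{equation}
Let $B$ consist of $M$, $c$, and all $v_i,a_i$. By (T), $\tp(x/B)$ is invariant under the group generated by the differences of $J$. So \eqref{eq:shift} also holds for all translates of $x$ by this group. Using it three times gives
\[
\pi\big(x+(v_1-v_2+v_3)-v_0\big)=\pi(x)+(h_1-h_2+h_3)-h_0.
\]
Let $Y\subseteq H$ be $M$-definable with $h_1\in Y$. The formula $\pi(x+y-v_0)-\pi(x)+h_0\in Y$ holds for every $y=v_j$, and $(v_j)_{j>0}$ is indiscernible over its parameters. By (M), it holds for $y=v_1-v_2+v_3$. That is, $h_1-h_2+h_3\in Y$.
\end{proof}

To treat all realizations of a type together, we need to place each of them in the middle of an indiscernible triple with fixed ends. This uses a theorem of Chernikov and Kaplan.

\begin{fact}[{\cite[Section~3]{CK}; see also \cite[Chapter~5]{Sim}}]\label{fact:strict}
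In an NIP theory, every type over a model $M$ has a global $M$-invariant extension $\mathfrak q$ which is \emph{strict}: if $B\supseteq M$ and $a\models\mathfrak q|B$, then $\tp(B/Ma)$ does not fork over $M$, or equivalently, has a global $M$-invariant extension.
\end{fact}

Both requirements say that $\mathfrak q$ omits certain formulas, so by compactness the fact holds for infinite tuples too. We will also use the following standard observation. If $\tp(a/B)$ has a global $M$-invariant extension, then sequences in $B$ which are mutually indiscernible over a set $B_0$, with $M\subseteq B_0\subseteq B$, remain so over $B_0a$.

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
Let $M'\supseteq M$ be any small $|M|^+$-saturated model. Let $\mathfrak p$ be the type over $M$ of a Morley sequence, indexed by $\QQ$, of a global coheir of $\tilde p$. Every $a\in\tilde p(M')$ is the entry $v_0$ of some $J=(v_i)\in\mathfrak p(M')$. Given $a,a'\in\tilde p(M')$, realize the coheir over $Maa'$ by $a''\in M'$. Then $a-a''$ and $a'-a''$ are differences of such sequences. So these differences generate the same group $\Lambda'$ as $\tilde p(M')-\tilde p(M')$.

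\medskip\noindent\textbf{Part 1: choosing the ends.}
Let $\mathfrak q$ be a strict extension of $\mathfrak p$. Take $J_1\models\mathfrak p$ and $J_2\models\mathfrak q|MJ_1$. Let $I$ realize over $M'$ a global $M$-invariant extension of $\tp(J_1/MJ_2)$. Then
\begin{equation}\label{eq:left}
J\models\mathfrak q|MI\qquad\text{for every }J\in\mathfrak p(M').
\end{equation}
In particular, $I$ is indiscernible over each $MJ$. So we may replace $I$ by an $M'$-indiscernible sequence extracted from it, without affecting \eqref{eq:left}. Now let $K\models\mathfrak q|M'I$.

By strictness, $K$ is indiscernible over $M'I$, and each $J\in\mathfrak p(M')$ is indiscernible over $MI$. By the observation above, $I$ and $K$ are mutually indiscernible over $M'$, and $I,J,K$ are mutually indiscernible over $M$. Moreover, $(I,J,K)$ begins a Morley sequence of $\mathfrak q$ over $M$, so $IJ\equiv JK$.

\medskip\noindent\textbf{Part 2: the invariant type.}
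Let $u_0,w_0$ be the entries of $I,K$ of index $0$, and set $e:=u_0+w_0$. By (T), $\tp(e/M')$ is invariant under $\Lambda'$. For each $a\in\tilde p(M')$, the triple $(u_0,a,w_0)$ lies, in this order, in an $M$-indiscernible sequence. Applying Lemma~\ref{lem:MH} in the group $\GG^n\times H$ to the corresponding points of the graph of $\pi$, we obtain
\begin{equation}\label{eq:reflect}
e-a\in\tilde p\qquad\text{and}\qquad\pi(e-a)=\pi(u_0)-\pi(a)+\pi(w_0).
\end{equation}
All the elements $e-a$ have the same type $\tilde q$ over $M'$. It extends $\tilde p$ and is invariant under $\Lambda'$. In particular, $\Lambda'\subseteq\tilde p-\tilde p$.

Consider the set of pairs $(\lambda,h)\in\Lambda'\times H(M')$ such that $\tilde q(x)$ implies $\pi(x+\lambda)=\pi(x)+h$. It is the graph of a function, and it is a subgroup by the invariance of $\tilde q$. Taking $x=e-a$ and using \eqref{eq:reflect}, we see that it contains $(a-a',\pi(a)-\pi(a'))$ for all $a,a'\in\tilde p(M')$. Since $M'$ can be chosen to contain any given small set, this proves (1).

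Finally, $\pi(\tilde q)$ is an extension of $p$ to $M'$ which is invariant under $p(M')-p(M')$. As $M'$ is arbitrary, compactness gives (2).
\end{proof}

\subsection{Partitions into boxes}

\begin{proof}[Proof of Theorem~\ref{thm:zar}]
We consider partitions of $X\times Y$ into boxes $X'\times Y'$. The \emph{load} of a partition is the largest number of boxes in which one element of $X$ or of $Y$ is used. If each box is partitioned further, then the loads at most multiply. Call a formula \emph{cheap} if for all $X,Y$ of size at most $n$, there is a partition of load at most $c(\log_2n)^c$ into boxes on which its truth value is constant. Here $c$ may depend only on the formula. Boolean combinations of cheap formulas are cheap.

It suffices to show that $\phi$ is cheap. Indeed, a box on which $\phi$ holds has a side of size less than $k$, so it contains at most $k(|X'|+|Y'|)$ edges. Summing over the boxes gives at most $2kn$ times the load.

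We use dyadic splitting, as in the semilinear case \cite{BCSTT}. Let $f,g$ map $X,Y$ to a linear order. Cut $f(X)\cup g(Y)$ into a lower half $Z_1$ and an upper half $Z_2$, take the boxes $f^{-1}Z_1\times g^{-1}Z_2$ and $f^{-1}Z_2\times g^{-1}Z_1$, and repeat inside each half. This yields a partition of load $O(\log n)$. On each box, the comparison of $f(x)$ with $g(y)$ is constant, and a fixed \emph{center} in $f(X)\cup g(Y)$ lies weakly between them.

\emph{Formulas in the ribs are cheap.} Use Lemma~\ref{lem:rib}. An inequality compares some $f(x)$ with some $g(y)$. A coset condition says $f(x)=g(y)$ in a quotient group, which we order arbitrarily.

\emph{Formulas in $\RV$ are cheap.} Split dyadically for each pair formed by the position of an entry of $x$ and the position of an entry of $y$. On a resulting box, the centers cut $C$ into boundedly many points and open intervals, and no interval contains positions from both $x$ and $y$. Split each side of the box into boundedly many classes, according to the pieces containing the entries and their $q$-types in the intervals. By Lemma~\ref{lem:comp}, it remains to make the $q$-types at the points constant. These are given by formulas in the ribs.

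\emph{Special formulas are cheap.} Write one of the terms as $f(x)-g(y)$. The balls $\{u\mid s(u-u_0)\le\alpha\}$ in $G\otimes N$ are pairwise nested or disjoint. So the finite set $f(X)\cup g(Y)$ has a linear order in which their traces are convex. Split dyadically along it. If $z$ is the center of a box containing $(x,y)$, then $z$ lies in the smallest ball containing $f(x)$ and $g(y)$. Hence
\[
s(f(x)-g(y))=\max\{s(f(x)-z),\,s(z-g(y))\}.
\]
Thus $\rv(f(x)-g(y))$ is the sum of $\rv(f(x)-z)$ and $\rv(z-g(y))$ if these have the same position, and otherwise it is the one with the larger position. Do this for all terms. On each box, the formula becomes a fixed $\RV$-formula in a tuple depending only on $x$ and a tuple depending only on $y$. So it is cheap, and Proposition~\ref{prop:qe} finishes the proof.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Finite index and bounded index}

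The non-abelian group $G\rtimes\{\pm1\}$ is interpretable in $G$, so the finite index in Theorem~\ref{thm:ab} is needed.

Now let $G=\QQ$ and let $H=[0,1)$ with addition modulo $1$. In Corollary~\ref{cor:H00}, one can take for $\Lambda$ the group of infinitesimals. The group $H$ is divisible, so it has no proper subgroup of finite index, and it has torsion. Definable subgroups of $\QQ^n$ are vector spaces, so their definable quotients are torsion free. Hence the corollary cannot be strengthened to give a definable $\Lambda$ with image of finite index.

\subsection{The order of the indices}

In a monster model of $\QQ$, take an indiscernible sequence $u_i=(x_i,y_i)$ of pairs of positive elements. Suppose that the archimedean classes of the $x_i$ strictly increase and those of the $y_i$ strictly decrease. Then $u_1-u_2+u_3$ has the leading terms of $(x_3,y_1)$. Both $u_1+u_2-u_3$ and $u_2+u_3-u_1$ have a negative entry. So in (M), the minus sign has to be in the middle. For the same reason, (T) needs a sequence on each side of $J$.

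\subsection{A rib without archimedean part}

The following group is from \cite[Section~4.3]{CH}. Fix $n\ge2$. Let $G'=\bigoplus_{i\ge1}\ZZ$, ordered lexicographically with the first coordinate most significant, and let $G$ be the subgroup where the coordinate sum is divisible by $n$. At the trivial convex subgroup $\alpha$, we have $R_\alpha(\ZZ)=0$, whereas $R_\alpha(\ZZ/n\ZZ)=nG'/nG\cong\ZZ/n\ZZ$. Thus a rib need not have the form $A\otimes N$. Ribs of this kind account for the groups $G_\alpha^{[n]}$ in the language of \cite{CH}.

\subsection{The logarithmic factor}

By \cite{BCSTT}, there are $K_{2,2}$-free incidence graphs between $n$ points and $n$ axis-parallel rectangles in the plane with $\Omega(n\log n/\log\log n)$ edges. So the bound in Theorem~\ref{thm:zar} cannot be made linear, already for $G=\QQ$.

\end{document}
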